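\documentclass{amsart}
\usepackage{amssymb,enumitem,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Leb}{\operatorname{Leb}}
\allowdisplaybreaks

\begin{document}
\title[Random maps that are intermittent on average]{Mixing rates and limit theorems for random maps that are intermittent on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37A25, 37A40, 37E05, 37H12}
\keywords{Random dynamical systems, neutral fixed point, on-off intermittency, decay of correlations, infinite invariant measures, stable laws}

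\begin{abstract}
We consider random compositions of interval maps with a common fixed point that is repelling for some of the maps and attracting for others. When the two effects balance, the statistics are no longer dictated by the fastest mixing map. We find the exponent $\theta$ that governs them. It equals $1/2$ when the multipliers are random (on-off intermittency), and it varies continuously with the probabilities when the fixed point is neutral for every map. The key result (Theorem \ref{thm:main}) gives the power law $n^{-1-\theta}$ for laminar phases and, for $\theta<1$, the sharp rate $n^{\theta-1}$ for the probability of being away from the fixed point at time $n$. It requires no expansion, contraction, continuity or Markov partition away from the fixed point, and the noise may be discrete. For maps of Liverani--Saussol--Vaienti type we deduce exact correlation asymptotics, in finite and infinite measure, and limit laws. One family of three maps passes from the CLT through stable laws to an infinite invariant measure as only the probabilities change. In the on-off case the quenched and annealed statistics are entirely different: almost every realization loses memory at a stretched exponential rate and obeys a strong law of large numbers, although the invariant measure is infinite.
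\end{abstract}
\maketitle

\section{Introduction}

Random compositions of maps with a neutral fixed point are the basic model for the interaction of noise with slow mixing. Bahsoun and Bose \cite{BB}, continuing \cite{BBD}, asked how the statistics of such a system depend on the constituent maps and on the randomization. For the maps of Liverani, Saussol and Vaienti (LSV) \cite{LSV} their answer is that the fastest mixing map sets all the exponents, and the probabilities enter only through constants. This principle has since been confirmed for wider ranges of parameters \cite{BQT} and for quenched rates \cite{BBR,KL}. In all of these works, every map pushes points away from the fixed point.

The aim of this paper is to answer the same question when some of the maps attract. In outline, the answer is as follows. While repulsion wins on average, the picture of \cite{BB} survives. When repulsion and attraction balance to leading order, orbits leave the fixed point by diffusion, and the rates are set by the ratio of the remaining drift to the variance of the noise. The balanced case includes \emph{on-off intermittency} \cite{PST}, where the fixed point has random multipliers and zero Lyapunov exponent. Its power laws are expected to be universal, and we prove them with no assumption on the nature of the dynamics away from the fixed point.

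\subsection{The random maps and their skew product}

Let $I=[0,1]$, let $(A,p)$ be a probability space, and let $T_a:I\to I$, $a\in A$, be a jointly measurable family with $T_a(0)=0$. Let $\varphi$ be the shift on $\Omega=A^{\mathbb N}$, with the product measure $\PP$. Set
$$T_\omega^n=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0},\qquad S(x,\omega)=(T_{\omega_0}x,\varphi\omega).$$
We distinguish three regimes as $x\to0$. The coefficients $\xi_a,\zeta_a$ are bounded, the errors are uniform in $a$, and $\gamma>0$.
\begin{itemize}
\item[(B)] \emph{Ballistic:} $\alpha>0$, $\log (T_ax/x)=\xi_ax^\alpha+o(x^\alpha)$ and $\EE\xi>0$.
\item[(D)] \emph{Diffusive:} $\alpha>0$, $\log (T_ax/x)=\xi_ax^\alpha+\zeta_ax^{2\alpha}+O(x^{2\alpha+\gamma})$, with $\EE\xi=0$, $\sigma^2:=\EE\xi^2>0$ and $\EE\zeta>0$.
\item[(O)] \emph{On-off:} $\alpha=0$, $\log (T_ax/x)=\xi_a+O(x^\gamma)$, with $\EE\xi=0$ and $\sigma^2:=\EE\xi^2>0$.
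\end{itemize}
The random LSV maps of \cite{BB} satisfy (B) with $\xi\ge0$. In the other two regimes we put
\begin{equation}\label{theta}
\theta=\frac{\EE\zeta}{\alpha\sigma^2}\ \text{ in (D)},\qquad \theta=\frac12\ \text{ in (O)}.
\end{equation}
The \emph{depth} of a point is $D(x)=D_\alpha(x)$, where $D_\alpha(x)=x^{-\alpha}/\alpha$ for $\alpha>0$ and $D_0(x)=\log(1/x)$.

We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if this ratio is eventually bounded away from $0$ and $\infty$. The positive constants $c,C$ may change from line to line. The law $\mathrm{Gamma}(b)$ has density $v^{b-1}e^{-v}/\Gamma(b)$.

\subsection{Maps of LSV type and their first return}

We say that the family is of \emph{LSV type} if $A$ is finite, each $a$ has positive probability, and the following hold.
\begin{itemize}
\item $T_ax=2x-1$ on $(\frac12,1]$.
\item $T_a$ is an increasing homeomorphism from $[0,\frac12]$ onto $I$, of class $C^2$ on $(0,\frac12]$.
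\item For some $\alpha'\ge0$, the left branches written in the coordinate $D_{\alpha'}$, namely $F_a=D_{\alpha'}\circ T_a\circ D_{\alpha'}^{-1}$, satisfy
\begin{equation}\label{E}
F_a'\ge1,\qquad |F_a''|\le C_0(F_a'-1).
\end{equation}
\end{itemize}
This allows $0$ to be attracting. For instance, \eqref{E} holds with $\alpha'=0$ for the left branches
\begin{equation}\label{family}
x\bigl(\Lambda+(2-\Lambda)(2x)^{\kappa}\bigr),\qquad 0<\Lambda<2,\quad \kappa>0 .
\end{equation}
These are the LSV maps when $\Lambda=1$. They satisfy (O) when $\Lambda$ is not constant and $\EE\log\Lambda=0$.

Following \cite{BB}, let $R$ be the first return time of $S$ to $\Delta_0=(\frac12,1]\times\Omega$. Let $g_a$ be the inverse of the left branch of $T_a$, and define
$$x_1(\omega)=\tfrac12,\qquad x_n(\omega)=g_{\omega_0}(x_{n-1}(\varphi\omega)).$$
By Lemma \ref{lem:GM}, $S$ has a conservative ergodic invariant measure $\nu$ equivalent to $\Leb\times\PP$. We normalize it by $\nu(\Delta_0)=1$.

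\subsection{Statement of the main results}

The first theorem is not restricted to maps of LSV type. Its only global hypothesis says that orbits can approach $0$ but cannot jump there: for every $\eps>0$ there is $m$ such that
\begin{equation}\label{R}
\inf_{a\in A,\ x\ge\eps}T_ax>0,\qquad \inf_{x>0}\PP\Bigl(\min_{k\le m}T^k_\omega x<\eps\Bigr)>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(D)} or \textup{(O)}.
\begin{enumerate}
\item Fix a small $\eps>0$ and let $\tau=\min\{n:T^n_\omega x\ge\eps\}$. There is $m$ such that, for every $x\in(0,\eps)$ and some $c(x)>0$,
$$\PP(\tau>n)\sim c(x)\,n^{-\theta},\qquad \PP(n<\tau\le n+m)\asymp n^{-1-\theta}.$$
\item Suppose that $\theta<1$ and \eqref{R} holds. Then for all $x,\eps\in(0,1]$ and $n\ge1$,
$$\PP(T^n_\omega x\ge\eps)\le C\bigl((1+D(\eps))^2/n\bigr)^{1-\theta}.$$
For every $x\in(0,1]$, as $\eps\to0$ and $D(\eps)^2/n\to0$ in an arbitrary way,
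\begin{equation}\label{universal}
\PP(T^n_\omega x\ge\eps)\sim\frac1{\Gamma(2-\theta)}\Bigl(\frac{D(\eps)^2}{2\sigma^2n}\Bigr)^{1-\theta}.
\end{equation}
In particular $\PP(T^n_\omega x\ge\eps)\asymp n^{\theta-1}$ for each small fixed $\eps$.
\end{enumerate}
\end{theorem}

In regime (O), part (1) is the $n^{-3/2}$ law for laminar phases, which Heagy, Platt and Hammel \cite{HPH} derived for the linearized dynamics. Formula \eqref{universal} becomes
$$\PP(T^n_\omega x\ge\eps)\sim\sqrt{2/(\pi\sigma^2n)}\,\log(1/\eps).$$
It applies, for example, to the logistic maps $ax(1-x)$ with any nondegenerate law on $[a_-,a_+]\subset(0,4)$ for which $\EE\log a=0$. (Rescale the invariant interval $[0,a_+/4]$ to $I$.) The individual maps may have sinks or be chaotic.

Neither the window $m$ nor the limit $\eps\to0$ can be dropped in this generality, because the depth could be a simple random walk of period two. Exact limits on fixed compact sets are proved under further hypotheses in Theorem \ref{thm:exact}. Theorem \ref{thm:matrix} extends \eqref{universal} to Markov noise and to higher dimension.

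Maps of LSV type violate \eqref{R}, since the right branch sends points arbitrarily close to $0$. These jumps compete with the diffusion, and the outcome is as follows.

\begin{theorem}\label{thm:rates}
Let the family be of LSV type. Put
$$\beta=\frac1\alpha\ \text{ in \textup{(B)}},\qquad\beta=\min\Bigl\{\theta,\frac1{2\alpha}\Bigr\}\ \text{ in \textup{(D)}},\qquad\beta=\frac12\ \text{ in \textup{(O)}}.$$
Let $\ell(n)=\log n$ in regime \textup{(D)} with $\theta=1/(2\alpha)$, and $\ell(n)=1$ otherwise. Then for some $c>0$,
\begin{equation}\label{tails}
\nu(R>n)\sim c\,n^{-\beta}\ell(n),\qquad \nu(R=n)=O(n^{-1-\beta}\ell(n)).
\end{equation}
Let $\phi$ and $\psi$ be functions of $x$ that vanish on $[0,\frac12]$, with $\phi$ bounded and $\psi$ Lipschitz on $(\frac12,1]$.
\begin{enumerate}
\item If $\beta>1$ then $\nu$ is finite. Its normalization $\mu$ satisfies
$$\int\phi\circ S^n\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu=\frac{n\,\mu(R>n)}{\beta-1}\Bigl(\int\phi\,d\mu\int\psi\,d\mu+o(1)\Bigr).$$
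\item If $\beta\le1$ then $\nu$ is infinite, and
\begin{equation}\label{krick}
b_n\int\phi\circ S^n\,\psi\,d\nu\to\int\phi\,d\nu\int\psi\,d\nu .
\end{equation}
Here $b_n=\pi n\,\nu(R>n)/\sin\pi\beta$ if $\beta<1$, and $b_n=\sum_{k\le n}\nu(R>k)$ if $\beta=1$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Fix $\alpha>0$ and put $a_*=2^\alpha-1$. For $a\le a_*$ take the left branch
$$T_ax=x\bigl(1-ax^\alpha-b(a)x^{2\alpha}\bigr)^{-1/\alpha},\qquad b(a)=2^\alpha(a_*-a).$$
In the variable $Y=x^{-\alpha}$ this is $Y\mapsto Y-a-b(a)/Y$, so \eqref{E} holds with $\alpha'=\alpha$. If $a$ is random with $\EE a=0$, then (D) holds and $\theta=\frac12+2^\alpha a_*/\EE a^2$.

Let $\alpha=1/8$. For $0<q\le3/4$, give probability $q$ to $a=a_*$, probability $qa_*/(4+3a_*)$ to $a=-(4+3a_*)$, and the rest to $a=0$. Then
$$\beta=\min\Bigl\{4,\ \frac12+\frac1{4q}\Bigr\}.$$
The three maps do not depend on $q$, and all have derivative $1$ at $0$. By Theorems \ref{thm:rates} and \ref{thm:limits}, the system satisfies the CLT for $q<1/6$, has stable laws of varying index for $1/6<q<1/2$, and preserves an infinite measure for $q\ge1/2$.
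\end{example}

Earlier work on regime (O) concerns convergence to $0$ in probability \cite{AS}, the frequency of bursts \cite{GH}, and the behaviour of infinite stationary measures near the fixed point \cite{BrB}. Arcsine and Darling--Kac laws are known for models that are linear near the fixed points \cite{HY,NNTY}. The closest precedent for the rate in Theorem \ref{thm:main}(2) is the local limit theorem on the affine group in \cite{LP}, which uses the group structure. Convex maps that expand on average at $0$ are treated in \cite{CL}. Rates that depend on the probabilities also occur in critical intermittency \cite{KZ}, where they are caused by a superattracting point. We know of no earlier mixing result in regime (D).

In the depth coordinate our systems are Markov chains of the kind introduced by Lamperti \cite{La}, to whom the Gamma limit below is due. Asymptotics of $\PP(\tau>n)$ for such chains, obtained through a harmonic function, are in Denisov, Korshunov and Wachtel \cite{DKW}. We rederive both facts in the form we need. The new input is the estimates at a single time $n$ and at bounded depth. Such estimates are known for nearest neighbour walks \cite{Al}, whereas our chains need not be irreducible or reversible. We obtain them by bending a heat kernel into exact sub- and supersolutions, a device used for controlled martingales by Armstrong and Zeitouni \cite{AZ}. The point here is that a lower order correction absorbs the whole of the unknown dynamics away from $0$, so that even the constant in \eqref{universal} is retained.

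Theorem \ref{thm:main} is proved in Section 2 and Theorem \ref{thm:rates} in Section 3. Section 4 contains annealed and quenched limit theorems. Section 5 treats infinite measure systems without expansion.

\section{Proof of Theorem \ref{thm:main}}

We shall apply the same estimates to the maps and to their inverses, so we work abstractly. Let $(X_n)$ be a Markov chain on a measurable space $E$, possibly killed at a time $\tau\ge1$. Write $Qf(x)=\EE_x[f(X_1);\tau>1]$. Let $y:E\to[1,\infty)$ be measurable, and put $Y_n=y(X_n)$ and $J=Y_1-Y_0$. We assume that $|J|\le b$ on $\{\tau>1\}$. We also assume that when $y=y(x)$ is large there is no killing and
\begin{equation}\label{lamperti}
\EE_xJ=\frac{1-2\theta}{2y}+O(y^{-1-\gamma}),\qquad \EE_xJ^2=1+j(x)-Qj(x)+O(y^{-\gamma}).
\end{equation}
Here $j$ is a bounded function. It is zero except in Theorem \ref{thm:matrix}. There are two cases.
\begin{itemize}
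\item[(N)] There is no killing, $\theta<1$, and for each $r$ there is $m$ such that $\inf_x\PP_x(\max_{k\le m}Y_k>r)>0$.
\item[(K)] $\theta>0$, and for each $r$ there is $m$ such that $\inf_{y(x)\le r}\PP_x(\tau\le m)>0$.
\end{itemize}
Decreasing $\gamma$, we assume that $\gamma<1$, that $\gamma<2-2\theta$ in case (N), and that $\gamma<2\theta$ in case (K).

\begin{proposition}\label{prop:N}
In case \textup{(N)}, $\PP_x(Y_n\le r)\le C(r^2/n)^{1-\theta}$ for all $x$ and all $r,n\ge1$. For fixed $x$, the variable $Y_n^2/2n$ converges in law to $\mathrm{Gamma}(1-\theta)$, and
$$\PP_x(Y_n\le r)\sim\frac{(r^2/2n)^{1-\theta}}{\Gamma(2-\theta)}\qquad\text{as } r\to\infty,\ r^2/n\to0 .$$
\end{proposition}

\begin{proposition}\label{prop:K}
In case \textup{(K)}, for all $x$ and $n\ge1$,
\begin{equation}\label{Kupper}
\PP_x(\tau>n)+n\,\PP_x(\tau=n)\le C\min\{1,(y^2/n)^\theta\}.
\end{equation}
There is a function $V=y^{2\theta}+O(y^{2\theta-\gamma})$ such that $(2n)^\theta\PP_x(\tau>n)\to V(x)/\Gamma(1+\theta)$ for every $x$. There is $m$ such that $\PP_x(n<\tau\le n+m)\ge cy^{2\theta}n^{-1-\theta}$ whenever $y$ is large and $n\ge y^2$.
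\end{proposition}

The proofs rest on three lemmas. For a smooth function $f$ on $(0,\infty)$ put
$$\widehat f=f(y)+\tfrac12\,j\,f''(y),\qquad \mathcal Af=\tfrac12f''+\frac{1-2\theta}{2y}f' .$$

\begin{lemma}\label{lem:taylor}
For large $y$,
$$Q\widehat f-\widehat f=\mathcal Af+O\Bigl(y^{-1-\gamma}|f'(y)|+y^{-\gamma}|f''(y)|+\sup_{|y'-y|\le b}|f'''(y')|\Bigr).$$
\end{lemma}

\begin{proof}
Up to the third derivative term, Taylor's formula gives for the left side $f'\,\EE_xJ+\frac12f''(\EE_xJ^2+Qj-j)$. Now use \eqref{lamperti}.
\end{proof}

For $t>0$ write $z=y/\sqrt t$, and define
$$
\begin{array}{lllll}
\text{in case (N):}&\lambda=1-\theta,& u_t=t^{-\lambda}e^{-z^2/2},& s=2-\gamma,&\iota=-1;\\[2pt]
\text{in case (K):}&\lambda=1,& u_t=t^{-\lambda}z^{2\theta}e^{-z^2/2},& s=2\theta-\gamma,&\iota=+1.
\end{array}
$$
In both cases $\partial_tu_t=\mathcal Au_t$. Also $\mathcal Ay^s=\frac12s(s-2\theta)y^{s-2}$ has sign $-\iota$. We may replace $j$ by $0$ on a large sublevel set of $y$, and so we assume that $\widehat{y^s}\ge y^s/2$ everywhere.

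The next lemma is the only place where the behaviour of the chain at bounded depth enters the construction.

\begin{lemma}\label{lem:H}
There is a bounded function $k$ on $E$, constant where $y$ is large, such that $H=\iota\,\widehat{y^s}+k$ satisfies
$$H-QH\ge c\,y^{s-2}\quad\text{on all of }E.$$
In case \textup{(K)} we have $k\ge0$, so that $y^s/2\le H\le Cy^s$.
\end{lemma}

\begin{proof}
Let $F=\widehat{y^s}$. By Lemma \ref{lem:taylor}, $\iota(F-QF)\ge cy^{s-2}$ on $\{F>L\}$ for some large $L$. On $\{F\le L\}$ both $y$ and $F-QF$ are bounded.

In case (K), let $k=C_1\EE_x\min\{\tau,m\}=C_1\sum_{i<m}Q^i1$. Then $k-Qk=C_1\PP_x(\tau\le m)\ge0$. By choosing $m$ and then $C_1$, we make this as large as we wish on $\{F\le L\}$. Since the jumps are bounded, $k=C_1m$ for large $y$.

In case (N), let $\vartheta=\min\{n\ge0:F(X_n)>L\}$. By (N), $C_2:=\sup_x\EE_x\vartheta$ is finite. For a small $\eta>0$ put $f(x)=\EE_x[F(X_\vartheta)-\eta\vartheta]$ and $H=-f$. Then $f=F$ on $\{F>L\}$, the difference $f-F$ is bounded, and $f\ge F-\eta C_2$ everywhere. On $\{F\le L\}$ we have $Qf-f=\eta$. On $\{F>L\}$ we have $Qf-f\ge QF-F-\eta C_2$, and the last term is needed only at points from which $\{F\le L\}$ can be reached in one step. At such points $y$ is bounded, so a small $\eta$ works.
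\end{proof}

Put $\lambda'=\lambda+\gamma/2$ and fix $N\ge2\lambda'+2$.

\begin{lemma}\label{lem:barrier}
There are $t_0$ and functions $v_t^\pm$ on $E$, for real $t\ge t_0$, such that
\begin{gather}
Qv_t^+\le v^+_{t+1},\qquad Qv_t^-\ge v^-_{t+1},\label{super}\\
|v_t^\pm-u_t|\le Ct^{-\gamma/2}u_t+Ct^{-\lambda'}\min\{z^s,z^{-N}\}.\label{close}
\end{gather}
Moreover $v_t^+\ge u_t/4$, and $v^-_{t_0}\le0$ where $y$ is large.
\end{lemma}

\begin{proof}
Throughout the proof $t$ is large. Write
$$\cE v_t=v_{t+1}-Qv_t,\qquad \Theta=t^{-\lambda'-1}\min\{z^{s-2},z^{-N}\}.$$

\emph{The error made by the heat kernel.} Differentiation gives $|\partial_t^2u_t|\le C\Theta$ and, for any $M$ and $i=1,2,3$,
$$|\partial_y^iu_t|+t\,|\partial_t\partial_y^iu_t|\le C_M\,t^{-\lambda}y^{-i}z^{s+\gamma}(1+z)^{-M}.$$
Note that $t^{-\lambda}y^{-2-\gamma}z^{s+\gamma}=t^{-\lambda'-1}z^{s-2}$. So for large $y$, Lemma \ref{lem:taylor} and $\partial_tu_t=\mathcal Au_t$ give
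\begin{equation}\label{residual}
|\cE\widehat u_t|\le C\Theta .
\end{equation}
This also holds where $y$ is bounded. There, in case (K), $\Theta\asymp t^{-1-\theta}$ and $\widehat u_t=O(t^{-1-\theta})$. In case (N), $\Theta\asymp t^{-\lambda-1}$, $\widehat u_t=t^{-\lambda}(1+O(1/t))$ and $Q1=1$. The bound for $i=2$ also gives
\begin{equation}\label{hat}
|\widehat u_t-u_t|\le Ct^{-\lambda'}\min\{z^s,z^{-N}\}\le Ct\Theta .
\end{equation}

\emph{The correction.} Choose smooth functions $\Phi$ and $\chi\ge0$ on $(0,\infty)$ with
$$\Phi(z)=\iota z^s,\ \chi(z)=1\ \text{ for } z\le1,\qquad \Phi(z)=z^{-N},\ \chi(z)=0\ \text{ for } z\ge2.$$
In case (K) take $\Phi>0$. With $\Phi_t(y)=\Phi(y/\sqrt t)$, set
$$w_t=t^{-\lambda'}\widehat{\Phi}_t+t^{-\lambda'-s/2}\,k\,\chi(z).$$
For $z\le1$ we have $w_t=t^{-\lambda'-s/2}H$. Hence, by Lemma \ref{lem:H},
$$\cE w_t\ge t^{-\lambda'-1}z^{s-2}(c-Cz^2)\qquad\text{for } z\le\tfrac12 .$$
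For $z\ge2$ we have $w_t=t^{N/2-\lambda'}\,\widehat{y^{-N}}$, where $N/2-\lambda'\ge1$. Hence, by Lemma \ref{lem:taylor},
$$\cE w_t\ge t^{-\lambda'-1}z^{-N}(\tfrac12-Cz^{-2})\qquad\text{for } z\ge3 .$$
So there is a compact interval $Z\subset(0,\infty)$ such that $\cE w_t\ge c\Theta$ when $z\notin Z$. When $z\in Z$, the value of $y$ is large and $k$ is constant, so Taylor's formula gives $|\cE w_t|\le Ct^{-\lambda'-1}$.

\emph{The barriers.} Define
$$v_t^\pm=(1\mp B_1t^{-\gamma/2})\,\widehat u_t\pm B_2w_t,$$
where $t_0$ will satisfy $B_1t_0^{-\gamma/2}\le\frac12$. Then
$$\cE v_t^\pm=(1\mp B_1t^{-\gamma/2})\cE\widehat u_t\pm B_1\bigl(t^{-\gamma/2}-(t+1)^{-\gamma/2}\bigr)\widehat u_{t+1}\pm B_2\cE w_t .$$
By \eqref{residual} and \eqref{hat}, with constants independent of $B_1$ and $B_2$,
$$\pm\cE v_t^\pm\ge-C\Theta+B_2\cE w_t+cB_1t^{-1-\gamma/2}u_{t+1}.$$
Choose $B_2$ so that the right side is nonnegative for $z\notin Z$. For $z\in Z$ we have $u_{t+1}\ge ct^{-\lambda}$, so a large $B_1$ makes it nonnegative there too. Finally choose $t_0$. This proves \eqref{super}. The bound \eqref{close} follows from \eqref{hat} and the definition of $w_t$.

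We have $w_t\ge ct^{-\lambda'}\min\{z^s,z^{-N}\}$ everywhere in case (K), and for $z\ge2$ in case (N). On these sets $v_t^+\ge u_t/2$ by \eqref{hat}, provided $B_2$ was chosen large. In case (N) with $z\le2$ we have $v_t^+\ge u_t/2-Ct^{-\lambda'}\ge u_t/4$ once $t_0$ is large. Lastly, $\widehat u_{t_0}$ decays faster than any power of $y$, while $w_{t_0}\ge cy^{-N}$ for large $y$. So $v_{t_0}^-\le0$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
With $t=\max\{r^2,t_0\}$, Lemma \ref{lem:barrier} gives
$$\PP_x(Y_n\le r)\le Ct^\lambda Q^nv_t^+\le Ct^\lambda v^+_{t+n}\le C(r^2/n)^\lambda .$$
Since $N>2\lambda$, summing over dyadic values of $r$ yields
$$\EE_x\min\{1,(Y_n/\sqrt t)^{-N}\}\le C(t/n)^\lambda .$$
Now use both inequalities in \eqref{super}, together with \eqref{close}. For all $t\ge t_0$,
\begin{equation}\label{laplace}
\EE_xe^{-Y_n^2/2t}=\Bigl(\frac t{t+n}\Bigr)^\lambda e^{-y^2/2(t+n)}+O\bigl(t^{-\gamma/2}(t/n)^\lambda\bigr).
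\end{equation}
Fix $\kappa>0$. Taking $t=n/\kappa$ gives $\EE_xe^{-\kappa Y_n^2/2n}\to(1+\kappa)^{-\lambda}$, which is the Gamma limit. Taking $t=r^2/2\kappa$ gives
$$(2n/r^2)^\lambda\,\EE_xe^{-\kappa Y_n^2/r^2}\to\kappa^{-\lambda}$$
along any sequence with $r\to\infty$ and $r^2/n\to0$. The limit is the Laplace transform of the measure that gives $[0,v]$ mass $v^\lambda/\Gamma(1+\lambda)$. The continuity theorem for Laplace transforms of measures \cite[XIII.1]{Fe}, applied at $v=1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Here $t^{-\lambda'}z^s=t^{-1}z^{2\theta}y^{-\gamma}$, so \eqref{close} gives $v_t^+\le Ct^{-1}\min\{1,z^{2\theta}\}$. Killing occurs only from a set on which $y$ is bounded. Therefore $\PP_x(\tau=n+1)\le CQ^nv_{t_0}^+\le Cv^+_{t_0+n}$, which is the bound on $\PP_x(\tau=n)$ in \eqref{Kupper}. In the same way, with $t=\max\{r^2,t_0\}$,
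\begin{equation}\label{small}
\EE_x[Y_n^{2\theta};\,Y_n\le r,\ \tau>n]\le Cy^{2\theta}(r^2/n)^{1+\theta}.
\end{equation}

By Lemma \ref{lem:H},
\begin{equation}\label{green}
Q^nH\le H,\qquad \sum_{n\ge0}Q^n(y^{s-2})\le CH .
\end{equation}
Let $W=\widehat{y^{2\theta}}$. Since $\mathcal Ay^{2\theta}=0$, we have $|QW-W|\le Cy^{s-2}$. Also $|W-y^{2\theta}|\le CH$. So $Q^nW$ converges to a function $V=y^{2\theta}+O(H)$, and $Q^n(y^{2\theta})\le Cy^{2\theta}$. The last bound controls $\PP_x(\tau>n,\,Y_n>\sqrt n)$. Adding \eqref{small} over dyadic $r\le2\sqrt n$, with weights $r^{-2\theta}$, we obtain $\PP_x(\tau>n)\le C(y^2/n)^\theta$. This proves \eqref{Kupper}. As $s<2\theta$, H\"older's inequality now gives $Q^nH\to0$. Hence $Q^n(y^{2\theta})\to V$.

Next, \eqref{residual} and \eqref{hat} imply $|\cE\widehat u_t|\le Ct^{-1-\theta}y^{s-2}$ and $|\widehat u_t-u_t|\le Ct^{-1-\theta}H$. Telescoping and using \eqref{green}, we get for $i\le n$
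$$|Q^nu_t-Q^iu_{t+n-i}|\le Ct^{-1-\theta}Q^iH .$$
Take $t=n/\kappa$ and multiply by $t^{1+\theta}$. Letting first $n$ and then $i$ tend to infinity gives
$$\EE_x\bigl[Y_n^{2\theta}e^{-\kappa Y_n^2/2n};\,\tau>n\bigr]\to(1+\kappa)^{-1-\theta}V(x).$$
Thus the measures $\pi_n(dv)=\EE_x[Y_n^{2\theta};\,Y_n^2/2n\in dv,\ \tau>n]$ converge weakly to $V(x)\,\mathrm{Gamma}(1+\theta)$. By \eqref{small}, $\pi_n[0,v]\le Cy^{2\theta}v^{1+\theta}$, so $v^{-\theta}$ is uniformly integrable. Therefore
$$(2n)^\theta\PP_x(\tau>n)=\int v^{-\theta}\,\pi_n(dv)\to V(x)/\Gamma(1+\theta).$$

Finally, $v^-_{t_0}\le C\mathbf 1_{\{y\le r_0\}}$ for some $r_0$. So \eqref{super} and \eqref{close} give
$$\PP_x(Y_n\le r_0,\ \tau>n)\ge cv^-_{t_0+n}(x)\ge cy^{2\theta}n^{-1-\theta}$$
when $y$ is large and $n\ge y^2$. Apply (K) with $r=r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In regime (D), expanding $D(T_ax)=D(x)e^{-\alpha\log(T_ax/x)}$ gives, for some $\gamma'>0$,
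\begin{equation}\label{increment}
D(T_ax)-D(x)=-\xi_a+\frac{\xi_a^2/2-\zeta_a/\alpha}{D(x)}+O(D(x)^{-1-\gamma'}).
\end{equation}
In regime (O) the increment is $-\xi_a+O(e^{-\gamma D(x)})$. So the chain $X_n=T_\omega^nx$, with $y=1+D/\sigma$, satisfies \eqref{lamperti} with $j=0$ and with $\theta$ given by \eqref{theta}.

For (2), condition \eqref{R} gives bounded jumps and (N), so Proposition \ref{prop:N} applies. Its last statement holds along all sequences. It therefore implies $\PP_x(Y_n\le r)\asymp n^{\theta-1}$ for each large fixed $r$.

For (1), take $E=(0,\eps)$ and kill the chain when it leaves $E$. Since $\EE\xi=0<\sigma$, for small $\eps$ both $\{J\le-c\}$ and $\{J\ge c\}$ have probability at least $c$ from every point of $E$. The first event gives (K). The second shows that each $x$ reaches large depth before $\tau$ with positive probability. Hence the lower bounds in Proposition \ref{prop:K} extend to every $x$, with constants depending on $x$.
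\end{proof}

\begin{remark}\label{rem:inverse}
Suppose that the maps are invertible near $0$. Since the increment \eqref{increment} is bounded, the increment for $T_a^{-1}$ has the same expansion with the opposite sign, and likewise in regime (O). So the inverse maps satisfy \eqref{lamperti} with $1-\theta$ in place of $\theta$.
\end{remark}

\section{Proof of Theorem \ref{thm:rates}}

In Sections 3 and 4 the family is of LSV type. In each regime some $a$ has $\xi_a>0$. For this $a$ we have $F_a(y)<y$ for large $y$, and hence for all $y$, because $F_a(y)-y$ is nondecreasing. That is, $T_ax>x$ on $(0,\frac12]$.

We use two chains. The \emph{forward} chain is $T^n_\omega x$ on $(0,\frac12]$, killed at the time $\tau$ when it enters $(\frac12,1]$. The \emph{backward} chain is $X_n^*(x)=g_{\omega_{n-1}}\circ\dots\circ g_{\omega_0}(x)$. Repeating the map just found shows that they satisfy the accessibility conditions in (K) and (N) respectively. We have $\tau\ge n$ if and only if $x\le x_n(\omega)$. Moreover $X_n^*(1)$ and $X_n^*(\frac12)$ have the laws of $x_n$ and $x_{n+1}$.

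\begin{lemma}\label{lem:tail}
Let $h$ be continuous and positive on $[\frac12,1]$, and put
$$t_n=\frac12\int_0^1h\Bigl(\frac{1+x}2\Bigr)\PP(x_n\ge x)\,dx .$$
Then $t_n\sim cn^{-\beta}\ell(n)$ for some $c>0$, and $t_n-t_{n+1}=O(n^{-1-\beta}\ell(n))$.
\end{lemma}

\begin{proof}
Assume first (D) or (O). By \eqref{Kupper},
$$t_n-t_{n+1}\le\frac Cn\int_0^{1/2}\min\{1,(y(x)^2/n)^\theta\}\,dx\le Cn^{-1-\beta}\ell(n).$$
In regime (O), and in regime (D) with $2\alpha\theta<1$, the function $y^{2\theta}$ is integrable. Proposition \ref{prop:K} and dominated convergence then give
$$t_n\sim\frac{(2n)^{-\theta}}{2\Gamma(1+\theta)}\int_0^{1/2}h\Bigl(\frac{1+x}2\Bigr)V(x)\,dx .$$

For $2\alpha\theta\ge1$ we apply Proposition \ref{prop:N} to the backward chain, using Remark \ref{rem:inverse}. It shows that
\begin{equation}\label{gamma}
\frac{D(x_n)^2}{2\sigma^2n}\to\mathrm{Gamma}(\theta)\ \text{ in law},\qquad \PP(x_n\ge x)\le C(y(x)^2/n)^\theta .
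\end{equation}
These two statements hold for every $\theta>0$, and also in regime (O). If $2\alpha\theta>1$, the second one makes $n^{1/(2\alpha)}x_n$ uniformly integrable. Hence
$$t_n\sim\frac{h(\frac12)}2\,\EE x_n\sim\frac{h(\frac12)}2\,\frac{\Gamma(\theta-\frac1{2\alpha})}{\Gamma(\theta)}\,(2\alpha^2\sigma^2n)^{-1/(2\alpha)}.$$
If $2\alpha\theta=1$, Proposition \ref{prop:N} gives $\PP(x_n\ge x)\sim x^{-1}(2\alpha^2\sigma^2n)^{-\theta}/\Gamma(1+\theta)$ as $x\to0$ and $xn^\theta\to\infty$. For any fixed $L$, the ranges $x<Ln^{-\theta}$ and $x>1/L$ contribute $O(n^{-\theta})$ to $t_n$. Hence
$$t_n\sim\frac{h(\frac12)}{2\Gamma(\theta)}\,(2\alpha^2\sigma^2n)^{-\theta}\log n .$$

Now assume (B). The increments of $D(X_n^*)$ are bounded, and equal $\xi+o(1)$ at large depth. So $x_n\ge cn^{-1/\alpha}$ for all $\omega$. The backward chain reaches every depth almost surely. From a large depth it escapes to infinity with probability at least $\frac12$, by comparison with the walk whose steps are $\xi-\EE\xi/2$. So it escapes almost surely, and $D(X_n^*)/n\to\EE\xi$.

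For the forward chain, as in Lemma \ref{lem:H}, the function $H=D+C_1\EE_x\min\{\tau,m\}$ satisfies $H-QH\ge c$. Set $H=0$ after killing. Azuma's inequality then gives $\PP_x(\tau\ge n)\le e^{-cn}$ when $n$ is large and $D(x)\le cn$. Thus $\EE x_n^q\le C_qn^{-q/\alpha}$ for every $q>0$, and
$$t_n\sim\tfrac12h(\tfrac12)\,(\alpha n\,\EE\xi)^{-1/\alpha}.$$

For the local bound in regime (B), let $L_n=D_{\alpha'}(X_n^*(\frac12))-D_{\alpha'}(X_n^*(1))$. By \eqref{E}, $L_n$ is nonincreasing. Therefore
$$n\,\EE L_{2n}\le\sum_{i=n}^{2n-1}\EE L_i=\EE D_{\alpha'}(x_{2n})-\EE D_{\alpha'}(x_n)\le Cn^{\alpha'/\alpha}.$$
Here we used $x_{2n}\ge cn^{-1/\alpha}$ and, when $\alpha'=0$, also $\EE\log x_n\le\log\EE x_n$. Let $i=\lfloor n/2\rfloor$. Then $X_n^*(1)\le g_{\omega_{n-1}}\circ\dots\circ g_{\omega_i}(1)$, which is independent of $L_i$. So
$$\EE(x_n-x_{n+1})\le\EE\bigl[X_n^*(1)^{1+\alpha'}L_n\bigr]\le\EE\bigl[x_{n-i}^{1+\alpha'}\bigr]\,\EE L_i\le Cn^{-1-1/\alpha}.$$
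Since $t_n-t_{n+1}\le C\,\EE(x_n-x_{n+1})$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:GM}
The return map $S^R$ is Gibbs--Markov with full branches, for the partition of $\Delta_0$ according to $R$ and $\omega_0,\dots,\omega_{R-1}$. Its invariant density is a Lipschitz function $h(x)$, bounded away from zero. It extends to a conservative ergodic $S$-invariant measure $\nu$ equivalent to $\Leb\times\PP$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}, $R$ is finite almost everywhere. On each partition element, the inverse of $S^R$ prepends a fixed word to $\omega$ and sends $x\in(\frac12,1]$ to $\bar g(x)=(1+g(x))/2$. Here $g$ is a composition of $R-1$ maps $g_a$.

Let $G=G_{R-1}\circ\dots\circ G_1$ be $g$ written in the coordinate $D_{\alpha'}$. By \eqref{E},
\begin{equation}\label{inverseE}
0<G_i'\le1,\qquad |(\log G_i')'|\le C_0(1-G_i').
\end{equation}
The distortion sum therefore telescopes, as in Thaler \cite{Th}:
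$$|(\log G')'|\le C_0\sum_i(1-G_i')\,G'_{i-1}\cdots G_1'=C_0(1-G')\le C_0 .$$
Since $g'(x)=G'(D_{\alpha'}x)\,(g(x)/x)^{1+\alpha'}$, we get $g'/g\le C$ and then $|(\log\bar g')'|\le C$ on $(\frac12,1]$. In the coordinate $D_{\alpha'}$ the derivative of $\bar g$ is $\frac12G'\cdot(g/\bar g)^{1+\alpha'}\le\frac12$. Uniform contraction and bounded distortion give the Gibbs--Markov property.

For large $K$, the transfer operator preserves the positive functions of $x$ alone whose logarithm is $K$-Lipschitz in the coordinate $D_{\alpha'}$. So the invariant density is such a function. The extension of the measure by inducing is standard \cite{Aa}. It is equivalent to $\Leb\times\PP$ because the right branch is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We have $R(x,\omega)>n$ if and only if $2x-1\le x_n(\varphi\omega)$. Thus $\nu(R>n)=t_n$, and Lemma \ref{lem:tail} gives \eqref{tails}. By Kac's formula, $\nu$ is finite exactly when $\beta>1$.

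The return map is Gibbs--Markov with full branches, $R$ takes the value $1$, and $\psi$ is Lipschitz for the separation metric. In this situation operator renewal theory \cite{Sa} provides the following two results.

First, if $\mu(R>n)=O(n^{-b})$ with $b>1$, then by \cite[Theorem 6.3]{G1} the correlation equals
$$\sum_{k>n}\mu(R>k)\int\phi\,d\mu\int\psi\,d\mu+O(n^{-b}\log n+n^{2-2b}).$$
Taking $b$ slightly smaller than $\beta$ gives (1).

Second, suppose that $\nu(R>n)$ is regularly varying with index $-\beta$. Then \eqref{krick} holds for $\frac12<\beta\le1$ by \cite[Theorem 1.1]{MT}. It holds for $0<\beta\le\frac12$ by \cite[Theorem 1.4]{G3}, provided that $\nu(R=n)=O(\nu(R>n)/n)$. Both hypotheses follow from \eqref{tails}.
\end{proof}

\section{Application to annealed and quenched limit theorems}

Write $S_nf=\sum_{k<n}f\circ S^k$. The annealed limit laws are determined by $\beta$.

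\begin{theorem}\label{thm:limits}
Let the family be of LSV type with $\beta>1$, and let $f:I\to\mathbb R$ be H\"older with $\int f\,d\mu=0$.
\begin{enumerate}
\item If $\beta>2$, then $S_nf/\sqrt n$ converges in law to a centred normal variable, possibly degenerate.
\item Suppose that $\beta<2$ and $f(0)\ne0$, and let $n\mu(R>B_n)\to1$. Then $S_nf/(f(0)B_n)$ converges in law to the stable variable with characteristic function
$$\exp\Bigl\{-\Gamma(1-\beta)\cos\tfrac{\pi\beta}2\;|t|^\beta\bigl(1-i\operatorname{sgn}(t)\tan\tfrac{\pi\beta}2\bigr)\Bigr\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde f=S_Rf$ on $\Delta_0$. As in \cite{BB}, we use \cite[Theorem 3.1]{G2}. That theorem assumes a Gibbs--Markov return map, and integrability of the Lipschitz constants of $\tilde f$ on the partition elements, for a separation metric. It gives (1) if $\tilde f,R\in L^2$. It gives (2) if the upper and lower tails of $\tilde f/f(0)$ are $(1+o(1))\mu(R>t)$ and $o(\mu(R>t))$.

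All branches are noncontracting in the coordinate $D_{\alpha'}$, and $x$ is a $1$-Lipschitz function of this coordinate. So the Lipschitz constants above are at most $CR$, which is integrable. Also $|\tilde f|\le CR$, and (1) follows.

For (2), given $\eta>0$ choose $\eps$ with $|f-f(0)|\le\eta$ on $[0,\eps]$. Then $|\tilde f-f(0)R|\le\eta R+CN_\eps$, where $N_\eps$ counts the visits to $[\eps,1]$ before time $R$. After each such visit the orbit returns to $\Delta_0$ within a bounded time with probability at least $c$. So $N_\eps$ has an exponential tail. The required tail estimates follow from \eqref{tails} on letting $\eta\to0$.
\end{proof}

The main theorem of \cite{BB} says that for random LSV maps $x_n(\omega)\sim\EE x_n$ almost surely. In the balanced regimes the noise does not average out. Let $\mathcal L^n_\omega$ be the transfer operator of $T_\omega^n$ with respect to Lebesgue measure, and put
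$$Z_n=\sum_{i<n}\xi_{\omega_i},\qquad M_n(\omega)=\max_{0\le k\le n}Z_k .$$
When $\EE\xi=0$, it is classical that $M_n=n^{1/2+o(1)}$ almost surely and that $M_n/\sqrt n\to\sigma|\mathcal N(0,1)|$ in law.

\begin{theorem}\label{thm:quenched}
Let the family be of LSV type.
\begin{enumerate}
\item In regimes \textup{(D)} and \textup{(O)}, $D(x_n)^2/(2\sigma^2n)\to\mathrm{Gamma}(\theta)$ in law, and $D(x_n(\omega))=n^{1/2+o(1)}$ almost surely. In particular, in regime \textup{(D)} with $\theta<1/(2\alpha)$,
$$x_n(\omega)=n^{-1/(2\alpha)+o(1)}\ \text{ almost surely},\qquad\text{while}\quad \EE x_n\asymp n^{-\theta}.$$
\item In regime \textup{(O)} there is $c_*>0$ such that for every $f\in L^1(\nu)$,
$$\frac{S_nf(x,\omega)}{M_n(\omega)}\to\frac1{c_*}\int f\,d\nu\qquad\text{for almost every }(x,\omega).$$
\item In regime \textup{(O)} there are $c>0$ and an almost surely finite $C(\omega)$ such that for every Lipschitz $\rho$ with $\int\rho\,dx=0$,
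$$\|\mathcal L_\omega^n\rho\|_{L^1}\le C(\omega)\,e^{-cM_n(\omega)}\|\rho\|_{\mathrm{Lip}}.$$
\end{enumerate}
\end{theorem}

Since $\nu$ is infinite, no deterministic sequence can replace $M_n$ in (2) \cite[\S2.4]{Aa}. Part (2) implies the Darling--Kac law for $S_nf/\sqrt n$. It also shows that all the randomness of the limit comes from the noise, and none from the initial point.

\begin{proof}
(1) The convergence in law is \eqref{gamma}. By \eqref{lamperti} for the backward chain, $\EE D(x_n)^2\le Cn$. Together with the bound in \eqref{gamma}, this shows that for each $\eta>0$ the event $D(x_n)\notin[n^{1/2-\eta},n^{1/2+\eta}]$ has probability $O(n^{-c})$. Apply the Borel--Cantelli lemma along $n=2^i$, and use that $x_n(\omega)$ decreases in $n$. The order of $\EE x_n$ is given by Lemma \ref{lem:tail} with $h=1$.

(2) Let $\Psi(x,\omega)=\xi_{\omega_0}-\log(T_{\omega_0}x/x)$, so that
\begin{equation}\label{skorokhod}
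D(T^n_\omega x)=D(x)-Z_n+S_n\Psi .
\end{equation}
On $\Delta_0$ the function $\Psi$ has a logarithmic singularity. Off $\Delta_0$ we have $|\Psi|\le Cx^\gamma\le Cy^{s-2}$, in the notation of case (K) for the forward chain. By \eqref{green}, $\int|\Psi|\,d\nu\le C+C\int_0^{1/2}H\,dx<\infty$.

Let $c_*=\int\Psi\,d\nu$ and $N_n=S_n\mathbf 1_{\Delta_0}$. Hopf's ratio ergodic theorem gives $S_n\Psi=(c_*+o(1))N_n$ almost everywhere. Since $D\ge0$, \eqref{skorokhod} implies
$$M_n\le(\max\{c_*,0\}+o(1))N_n .$$
By \eqref{krick}, $\int_{\Delta_0}N_n\,d\nu=O(\sqrt n)$. As $M_n/\sqrt n$ has an almost surely positive limit in law, it follows that $c_*>0$.

Now let $k<n$ be the time of the last visit to $\Delta_0$. Then $N_k=N_n-1$, and \eqref{skorokhod} gives $S_k\Psi\le M_n+\log2$. Hence $M_n/N_n\to c_*$. A second application of Hopf's theorem proves (2).

(3) In regime (O) we must have $\alpha'=0$. Otherwise $F_a(y)/y\to e^{-\alpha'\xi_a}$, which is less than $1$ for some $a$. Then \eqref{E} gives $T_ax\ge e^{\xi_a}x$ on $[0,\frac12]$.

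Fix $K\ge\max\{C_0,5\}$. Let $\mathcal C$ be the convex cone of positive, locally Lipschitz functions $\rho$ on $(0,1]$ with $|1+x\rho'/\rho|\le K$. Equivalently, the density in the coordinate $D_0$ has a $K$-Lipschitz logarithm. By \eqref{inverseE}, the left branch sends $\mathcal C$ into itself, because $KG'+C_0(1-G')\le K$. The right branch contributes $\tilde\rho(x)=\frac12\rho(\frac{1+x}2)$, and $|x\tilde\rho'/\tilde\rho|\le(K+1)/2$. Hence $\tilde\rho-\eta\in\mathcal C$ for $0\le\eta\le\frac14\inf\tilde\rho$. For such $\eta$ we conclude that $\mathcal L_a\rho-\eta\in\mathcal C$.

For a probability density $\rho\in\mathcal C$ put $W(\rho)=\int x^{-1/2}\rho\,dx$. Such densities are uniformly bounded on $(\frac12,1]$, so
\begin{equation}\label{drift}
W(\mathcal L_a\rho)\le e^{-\xi_a/2}W(\rho)+C .
\end{equation}
If $W(\rho)\le W_*$, then half of the mass lies in $[(2W_*)^{-2},1]$. The cone condition then bounds $\tilde\rho$ from below, so we may take $\eta=\eta(W_*)\in(0,\frac12]$.

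Let $n_0=0$ and $n_i=\min\{n>n_{i-1}:Z_n\ge Z_{n_{i-1}}+4\}$. The lengths $l_i=n_i-n_{i-1}$ are independent and identically distributed. They have tail $O(n^{-1/2})$, so $\EE\log l_i<\infty$.

By scaling, assume that $\|\rho\|_{\mathrm{Lip}}$ is a small constant, so that $1$ and $1+\rho$ lie in $\mathcal C$. Iterate these two densities. Whenever both have $W\le W_*$ at a time $n_i$, subtract $\eta$ from both after the next step and renormalize. Their true difference is the renormalized difference multiplied by $1-\eta$ for each subtraction made.

Let $W_i$ be the larger of the two values of $W$ at time $n_i$. We have $Z_{n_i}\ge Z_k$ for $k\le n_i$, and $2e^{-2}<\frac12$. So \eqref{drift} gives $W_i\le\frac12W_{i-1}+Cl_i$, with $C$ independent of $W_*$. Extend $(l_i)$ to a two-sided independent sequence. Then $W_i$ is dominated by $C\sum_{k\ge0}2^{-k}l_{i-k}$, which is a finite, stationary and ergodic sequence. For large $W_*$, the ergodic theorem shows that subtractions occur at a set of indices $i$ of lower density at least $\frac12$. The number of indices with $n_i\le n$ is at least $M_n/(4+\|\xi\|_\infty)$, and (3) follows.
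\end{proof}

\section{Application to infinite measure systems without expansion}

We return to the general families of Theorem \ref{thm:main}, for which no Gibbs--Markov return map is available. Let $Pf(x)=\EE f(T_ax)$. A purely qualitative hypothesis now upgrades the bounds of Theorem \ref{thm:main} to exact asymptotics. Case (a) below allows discrete noise, and case (b) allows chaotic maps.

\begin{theorem}\label{thm:exact}
Assume \textup{(D)} or \textup{(O)} with $\theta<1$, and \eqref{R}. Assume also one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $T_a$ is continuous and strictly increasing.
\item The $T_a$ are nondecreasing on a common neighbourhood of $0$. For each compact $K\subset(0,1]$ there are $m$ and a nonzero measure $\pi$ such that $P^m(x,\cdot)\ge\pi$ for all $x\in K$.
\end{enumerate}
Then there is an infinite stationary Radon measure $\varpi$ on $(0,1]$ such that
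$$n^{1-\theta}\,\EE f(T^n_\omega x)\to\int f\,d\varpi$$
for every $x\in(0,1]$ and every continuous $f$ that vanishes near $0$.
\end{theorem}

For the logistic maps with $\EE\log a=0$, case (a) holds if $a_+\le2$. Case (b) holds if $\log a$ has a density bounded below near $0$. Indeed, parameters near $1$ can then steer every point of $K$ to a prescribed large depth and hold it there.

\begin{proof}
(a) We use Siegmund's duality \cite{Si}. Consider the chain $x'\mapsto T_a^{-1}x'$ on $(0,1)$, killed when $x'\ge T_a(1)$. Reversing the order of the independent maps shows that it survives $n$ steps with probability $\PP(T^n_\omega1>x')$. By \eqref{R} and Remark \ref{rem:inverse}, it satisfies (K) with exponent $1-\theta>0$. So $n^{1-\theta}\PP(T^n_\omega1>x')$ converges for each $x'$, by Proposition \ref{prop:K}.

For any $x>0$ and any $i$, monotonicity gives
$$\PP(T^{n+i}_\omega1>x')-\PP(T^i_\omega1>x)\,\PP(T^n_\omega1>x')\le\PP(T^n_\omega x>x')\le\PP(T^n_\omega1>x').$$
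Since $\PP(T^i_\omega1>x)\to0$ as $i\to\infty$, the limit is the same for every starting point. This is vague convergence to a Radon measure $\varpi$. It is stationary because $P$ preserves $C_c((0,1])$, and it is infinite by \eqref{universal}.

(b) We may take $f\ge0$. By Theorem \ref{thm:main}(1), every orbit almost surely returns to a fixed compact set. So the chain is Harris recurrent, and compact sets are small. By \cite[Chapters 5 and 7]{Nu} it has a stationary Radon measure $\varpi$, unique up to a factor. Moreover, for every $x$ and small $\eps$,
$$\frac{\sum_{k\le n}P^kf(x)}{\sum_{k\le n}P^k(x,[\eps,1])}\to\frac{\int f\,d\varpi}{\varpi[\eps,1]} .$$
By \eqref{universal}, the upper and lower limits of $\theta n^{-\theta}$ times the denominator are both
$$(1+o(1))\,(D(\eps)^2/2\sigma^2)^{1-\theta}/\Gamma(2-\theta)\qquad\text{as }\eps\to0 .$$
Letting $\eps\to0$, we see that $\varpi$ can be normalized so that $\varpi[\eps,1]$ has these same asymptotics. With that normalization,
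\begin{equation}\label{cesaro}
\theta n^{-\theta}\sum_{k\le n}P^kf(x)\to\int f\,d\varpi .
\end{equation}

To remove the averaging we couple two orbits. Take a small $\eps_0$ such that all $T_a$ are nondecreasing on $(0,\eps_0]$. Let $\eps_1=\min\{\eps_0,\inf_{a,\,x\ge\eps_0}T_ax\}$ and $K=[\eps_1,1]$. If $x'\le x''$ then $T_ax''\ge\min\{T_ax',\eps_1\}$. So when two orbits are driven by the \emph{same} noise, both lie in $K$ at the first time that the initially lower one does.

At that time we use the minorization to make the orbits coincide after $m$ steps, with probability at least $c$. If this fails, both are at bounded depth and we start again. By \eqref{Kupper}, the time from the first joint visit to $K$ until success is tight, uniformly in the starting points.

Start one orbit at $x$, and the other with the law of $T^i_\omega x$, where $i\le\eta n$. By \eqref{lamperti}, the squared depth of the second starting point has mean at most $C(1+i)$. By \eqref{Kupper} and Jensen's inequality, the orbits remain uncoupled at time $\lfloor n/2\rfloor$ with probability at most $C\eta^\theta+o(1)$. Theorem \ref{thm:main}(2) gives $\sup P^{\lceil n/2\rceil}f\le Cn^{\theta-1}$. Therefore
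$$\limsup_{n\to\infty}\ \max_{i\le\eta n}\ n^{1-\theta}\,|P^{n+i}f(x)-P^nf(x)|\le C\eta^\theta .$$
Average over $i\le\eta n$, use \eqref{cesaro}, and let $\eta\to0$.
\end{proof}

Finally, the on-off law needs neither independence nor dimension one.

\begin{theorem}\label{thm:matrix}
Consider either of the following settings.
\begin{enumerate}
\item The interval maps satisfy $\log(T_ax/x)=\xi_a+O(x^\gamma)$. They are selected by an irreducible finite Markov chain, for which $\xi$ has stationary mean zero and asymptotic variance $\sigma^2>0$. Condition \eqref{R} holds from every initial state of the chain.
\item The $T_a$ are independently chosen maps of the unit ball of $\mathbb R^k$, with $T_ax=\mathsf A_ax+O(|x|^{1+\gamma})$, and \eqref{R} holds for the norms of points. The matrices $\mathsf A_a$ lie in a compact subset of $GL_k(\mathbb R)$, and the support of their law generates a strongly irreducible, proximal semigroup. Their top Lyapunov exponent is zero, and $\log\|\mathsf A_{\omega_{n-1}}\cdots\mathsf A_{\omega_0}\|$ has asymptotic variance $\sigma^2>0$.
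\end{enumerate}
Then for every $x\ne0$, as $\eps\to0$ and $(\log\eps)^2/n\to0$,
$$\PP(|T^n_\omega x|\ge\eps)\sim\sqrt{2/(\pi\sigma^2n)}\,\log(1/\eps).$$
\end{theorem}

\begin{proof}
In (1), let $v$ be the last symbol used and $\Pi$ its transition operator. In (2), let $v$ be the line through $x$ and $\Pi$ the transition operator of the projective action of the matrices, and put $\xi=\log(|\mathsf A_ax|/|x|)$.

In both settings, the equation $\psi-\Pi\psi=f$ has a H\"older solution for each H\"older $f$ of stationary mean zero. In (1) this is linear algebra. In (2) it follows from Le Page's theorem that $\Pi^nf\to0$ exponentially in a H\"older norm of small exponent \cite[Chapter V]{BL}.

Solve $\psi-\Pi\psi=\EE_v\xi$. Then $\tilde\xi=\xi+\psi(v_1)-\psi(v)$ has conditional mean zero, and the stationary mean of $\EE_v\tilde\xi^2$ is $\sigma^2$. Next solve $j-\Pi j=\sigma^{-2}\EE_v\tilde\xi^2-1$. For the chain $(x,v)$ take
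$$y=\sigma^{-1}\bigl(\log(1/|x|)-\psi(v)\bigr)+C .$$
Then $J=-\tilde\xi/\sigma+O(|x|^{c})$ and $Qj=\Pi j+O(|x|^c)$. So \eqref{lamperti} holds with $\theta=\frac12$, and \eqref{R} gives bounded jumps and (N). Apply Proposition \ref{prop:N}. The bounded difference between $y$ and $\sigma^{-1}\log(1/|x|)$ does not affect the limit.
\end{proof}

\begin{remark}
Two cases are not covered. We do not treat the borderline $\EE\zeta=0$ of regime (D). We also do not prove Theorem \ref{thm:rates} for left branches that fail \eqref{E}. For those, the return map need not be Gibbs--Markov.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

\bibitem{Al} K. S. Alexander, \emph{Excursions and local limit theorems for Bessel-like random walks}, Electron. J. Probab. 16 (2011), 1--44.

\bibitem{AZ} S. N. Armstrong and O. Zeitouni, \emph{Local asymptotics for controlled martingales}, Ann. Appl. Probab. 26 (2016), 1467--1494.

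\bibitem{AS} K. B. Athreya and H.-J. Schuh, \emph{Random logistic maps II. The critical case}, J. Theoret. Probab. 16 (2003), 813--830.

\bibitem{BB} W. Bahsoun and C. Bose, \emph{Mixing rates and limit theorems for random intermittent maps}, Nonlinearity 29 (2016), 1417--1433; arXiv:1503.06157.

\bibitem{BBD} W. Bahsoun, C. Bose and Y. Duan, \emph{Decay of correlation for random intermittent maps}, Nonlinearity 27 (2014), 1543--1554.

\bibitem{BBR} W. Bahsoun, C. Bose and M. Ruziboev, \emph{Quenched decay of correlations for slowly mixing systems}, Trans. Amer. Math. Soc. 372 (2019), 6547--6587.

\bibitem{BQT} C. Bose, A. Quas and M. Tanzi, \emph{Random composition of L-S-V maps sampled over large parameter ranges}, Nonlinearity 34 (2021); arXiv:2007.05208.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

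\bibitem{BrB} S. Brofferio and D. Buraczewski, \emph{On unbounded invariant measures of stochastic dynamical systems}, Ann. Probab. 43 (2015), 1456--1492.

\bibitem{CL} H. Cui and J. Lepp\"anen, \emph{Exponential loss of memory for random Lasota--Yorke convex maps with local average expansion}, arXiv:2610.25037.

\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel, \emph{Markov chains with asymptotically zero drift: Lamperti's problem}, Cambridge Univ. Press, 2025.

\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GH} M. Gharaei and A. J. Homburg, \emph{Random interval diffeomorphisms}, Discrete Contin. Dyn. Syst. Ser. S 10 (2017), 241--272.

\bibitem{G1} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004), 29--65.

\bibitem{G2} S. Gou\"ezel, \emph{Statistical properties of a skew product with a curve of neutral points}, Ergodic Theory Dynam. Systems 27 (2007), 123--151.

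\bibitem{G3} S. Gou\"ezel, \emph{Correlation asymptotics from large deviations in dynamical systems with infinite measure}, Colloq. Math. 125 (2011), 193--212.

\bibitem{HY} G. Hata and K. Yano, \emph{Arcsine and Darling--Kac laws for piecewise linear random interval maps}, arXiv:2108.01332.

\bibitem{HPH} J. F. Heagy, N. Platt and S. M. Hammel, \emph{Characterization of on-off intermittency}, Phys. Rev. E 49 (1994), 1140--1150.

\bibitem{KZ} C. Kalle and B. Zeegers, \emph{Decay of correlations for critically intermittent systems}, Nonlinearity 36 (2023).

\bibitem{KL} A. Korepanov and J. Lepp\"anen, \emph{Improved polynomial rates of memory loss for nonstationary intermittent dynamical systems}, arXiv:2410.20994.

\bibitem{La} J. Lamperti, \emph{A new class of probability limit theorems}, J. Math. Mech. 11 (1962), 749--772.

\bibitem{LP} \'E. Le Page and M. Peign\'e, \emph{A local limit theorem on the semi-direct product of $\mathbb R^{*+}$ and $\mathbb R^d$}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 223--252.

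\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999), 671--685.

\bibitem{MT} I. Melbourne and D. Terhesiu, \emph{Operator renewal theory and mixing rates for dynamical systems with infinite measure}, Invent. Math. 189 (2012), 61--110.

\bibitem{NNTY} F. Nakamura, Y. Nakano, H. Toyokawa and K. Yano, \emph{Arcsine law for random dynamics with a core}, Nonlinearity 36 (2023).

\bibitem{Nu} E. Nummelin, \emph{General irreducible Markov chains and non-negative operators}, Cambridge Univ. Press, 1984.

\bibitem{PST} N. Platt, E. A. Spiegel and C. Tresser, \emph{On-off intermittency: a mechanism for bursting}, Phys. Rev. Lett. 70 (1993), 279--282.

\bibitem{Sa} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002), 629--653.

\bibitem{Si} D. Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. 4 (1976), 914--924.

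\bibitem{Th} M. Thaler, \emph{Estimates of the invariant densities of endomorphisms with indifferent fixed points}, Israel J. Math. 37 (1980), 303--314.

\end{thebibliography}
\end{document}
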